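\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Having a weak difference term is a prime Maltsev condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\Aff}{Aff}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We prove that if the join of two varieties has a weak difference term, then so does one of them. Neither linearity nor idempotence is assumed. We also show that an idempotent variety lacks a weak difference term exactly when it is interpretable in convex sets. The first result comes from a theorem about joins and zero-sum-free semirings, which also contains the known primeness of the Taylor and Hobby--McKenzie filters.

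\vskip 2mm
\noindent\emph{$2020$ Mathematics Subject Classification\/}. 08B05,~08B10,~03C05.
\end{abstract}

\section{Introduction}

Ordering varieties by interpretability produces the lattice $\LL$ of Neumann \cite{Ne74} and of Garcia and Taylor \cite{GT84}. Every Maltsev condition determines a filter of $\LL$. This filter is \emph{prime} if the join of two varieties can satisfy the condition only when one of the two already does. The problem of deciding which of the important Maltsev filters are prime goes back to \cite{GT84}; see also the introduction of \cite{Op18}.

Bentz and Sequeira \cite{BS14} proved primeness, among linear idempotent varieties, for congruence modularity, for satisfying a nontrivial congruence identity, and for $n$-permutability for some $n$. Each of these properties is detected by a \emph{derivative} of the defining identities \cite{DKS12,Fr13}, and their idea was to compute the derivative of a join from the derivatives of its factors. The same conclusions are now known for all linear varieties and for all idempotent ones \cite{BOP18,KK13,Op18,VW14}.

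Arbitrary varieties are harder, because the idempotent terms of a join need not be built from idempotent terms of the factors. Indeed, $n$-permutability for some $n$ is not prime in $\LL$ \cite{GMZ20}. Among the filters known to be prime in the whole of $\LL$ are those of congruence permutable varieties (Tschantz, unpublished, and \cite{GMZ22}), of Taylor varieties \cite{BGMZ1}, and of Hobby--McKenzie varieties, which are the ones satisfying a nontrivial congruence identity \cite{BGMZ2}. The last two results are due to Bodor, Gyenizse, Mar\'oti and Z\'adori.

Strictly between those two filters lies the filter of varieties with a \emph{weak difference term}. It is the natural setting for commutator theory beyond modularity, as its abelian algebras are affine \cite{KS98,KK13}. We know of no earlier result on its primeness, even for linear idempotent varieties. Our main theorem settles the question in full.

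\begin{theorem}\label{thm:main}
Let $\V_1$ and $\V_2$ be arbitrary varieties. If $\V_1\vee\V_2$ has a weak difference term, then $\V_1$ or $\V_2$ has a weak difference term.
\end{theorem}

Convex sets are the standard example of a Taylor variety without a weak difference term. We show that they are the only obstruction. They thus play the part that semilattices play for congruence identities \cite{KK13} and distributive lattices for $n$-permutability \cite{VW14}.

\begin{theorem}\label{thm:convex}
An idempotent variety has no weak difference term if and only if it contains an algebra with universe $\R$ all of whose operations are convex combinations.
\end{theorem}

To prove Theorem~\ref{thm:main} we use a derivative, as does \cite{BS14}, but a different one. Where the derivative of \cite{DKS12} records whether a term depends on a variable, we assign to the variable a weight in a semiring. The passage to joins then works for a whole class of semirings.

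\begin{theorem}\label{thm:join}
Let $K$ be a zero-sum-free semiring. If the varieties $\V_1$ and $\V_2$ have weightings in $K$, then so does $\V_1\vee\V_2$.
\end{theorem}

For the nonnegative reals this gives Theorem~\ref{thm:main}. For the natural numbers and for the Boolean semiring it gives the primeness theorems of \cite{BGMZ1} and \cite{BGMZ2}. Its conclusion fails for every ring.

The terminology is explained in Section~\ref{sec:notation}. Section~\ref{sec:wdt} deals with weak difference terms, and Section~\ref{sec:other} with other semirings. The proof of Theorem~\ref{thm:join} is postponed to Section~\ref{sec:join}, which uses nothing from Sections~\ref{sec:wdt} and~\ref{sec:other}.

\section{Definitions and notations}\label{sec:notation}

All operation symbols have positive arity; a constant is treated as a constant unary operation. A term comes with a list of variables, not all of which have to occur in it. If $\V_1$ and $\V_2$ are given in disjoint signatures, then $\V_1\vee\V_2$ is the variety axiomatized by the identities of both.

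A term $t$ is \emph{idempotent} in $\V$ if $\V\models t(x,\dots,x)\approx x$, and $\V$ is idempotent if all of its terms are. The \emph{idempotent reduct} $\V^\circ$ has one operation symbol for each idempotent term of $\V$, and is axiomatized by all identities that these terms satisfy in $\V$. An identity is \emph{linear} if each side contains at most one operation symbol.

A \emph{Taylor term} is an idempotent term $t(x_1,\dots,x_n)$ that satisfies, for every $i$, an identity $t(\mathbf u)\approx t(\mathbf v)$ with $\mathbf u,\mathbf v\in\{x,y\}^n$, $u_i=x$ and $v_i=y$. An idempotent variety with no Taylor term is interpretable in the variety of sets \cite{Ta77}.

For a congruence $\theta$, the commutator $[\theta,\theta]$ is the least congruence $\delta$ such that
\begin{equation}\label{eq:tc}
t(\mathbf a,\mathbf c)\mathrel\delta t(\mathbf a,\mathbf c')\ \Longrightarrow\ t(\mathbf a',\mathbf c)\mathrel\delta t(\mathbf a',\mathbf c')
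\end{equation}
for all terms $t$ and all tuples $\mathbf a\mathrel\theta\mathbf a'$, $\mathbf c\mathrel\theta\mathbf c'$. An algebra is \emph{abelian} if $[1,1]=0$.

\begin{defn}[see \cite{KS98}]
A term $q$ is a \emph{weak difference term} for $\V$ if
$$q(a,b,b)\mathrel{[\theta,\theta]}a\qquad\text{and}\qquad q(a,a,b)\mathrel{[\theta,\theta]}b$$
whenever $\theta$ is a congruence of an algebra in $\V$ and $a\mathrel\theta b$.
\end{defn}

We use two results of Kearnes and Szendrei.

\begin{theorem}[\cite{KS98}, Thm.~4.8 and Cor.~4.5]\label{thm:KS}
\leavevmode
\begin{itemize}
\item[(i)] Having a weak difference term is an idempotent Maltsev condition. In particular, $\V$ has such a term if and only if $\V^\circ$ does.
\item[(ii)] An abelian algebra $A$ in a variety with a Taylor term is quasi-affine. That is, $A$ is a subset of an abelian group $G$, and each operation of $A$ is the restriction of a map $r_1x_1+\dots+r_nx_n+c$, where the $r_i$ are endomorphisms of $G$ and $c\in G$.
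\end{itemize}
\end{theorem}

Our semirings have commutative addition, an absorbing $0$, and a unit $1\neq0$. Multiplication need not be commutative. A semiring or a commutative monoid is \emph{zero-sum-free} if $a+b=0$ implies $a=b=0$. Examples are $\N$, the nonnegative reals $\Rp$, and the Boolean semiring $\Bool=\{0,1\}$, in which $1+1=1$.

\begin{defn}
A \emph{weighting} of $\V$ in a semiring $K$ assigns to each idempotent term $t(x_1,\dots,x_n)$ a tuple $w(t)=(w_1(t),\dots,w_n(t))\in K^n$, subject to two rules.
\begin{itemize}
\item[(W1)] $w_1(t)+\dots+w_n(t)=1$.
\item[(W2)] If $\V\models s(x_1,\dots,x_m)\approx t(x_{\sigma(1)},\dots,x_{\sigma(n)})$, then for every $j\le m$,
$$w_j(s)=\sum_{i:\ \sigma(i)=j}w_i(t).$$
\end{itemize}
\end{defn}

In the language of \cite{BOP18,BBKO21}, this is a minion homomorphism from the idempotent terms of $\V$ to the affine combinations over $K$. No compatibility with composition is required. Projections receive the unit vectors, so a variety with a weighting is nontrivial. The weightings of $\V$ are the same as those of $\V^\circ$.

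\begin{example}\label{ex:maltsev}
Let $p$ be a Maltsev term, so that $p(x,y,y)\approx x\approx p(y,y,x)$. Its weights must satisfy $w_1=w_3=1$ and $w_2+w_3=0$. This is solvable in every ring and in no zero-sum-free semiring.
\end{example}

Example~\ref{ex:maltsev} is an instance of a general phenomenon. Suppose that $t$ is weakly independent of its $i$-th place in the sense of \cite{DKS12}, that is, $\V\models t(\mathbf u)\approx x$ for a tuple of variables with $u_i\neq x$. Then $w_i(t)$ is a summand of $0$, and if $K$ is zero-sum-free it vanishes. So such weightings turn weak independence into independence, just as the derivative of \cite{DKS12} does.

\begin{example}
The variety of commutative idempotent groupoids contains the real line with the operation $(x+y)/2$, and reading off coefficients gives a weighting in $\Rp$. It has no weighting in $\N$, since the weights of $xy$ are equal and add up to $1$.
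\end{example}

\begin{example}
Semilattices have a weighting in $\Bool$, which gives weight $1$ to the variables that occur in a term. They have none in $\Rp$. By symmetry, $xy$ would have weights $1/2$ and $xyz$ would have weights $1/3$, contradicting $xxy\approx xy$.
\end{example}

\section{Weak difference terms}\label{sec:wdt}

In this section we prove the following characterization and deduce Theorems~\ref{thm:main} and~\ref{thm:convex} from it.

\begin{theorem}\label{thm:char}
For any variety $\V$ the following are equivalent.
\begin{itemize}
\item[(i)] $\V$ has no weak difference term.
\item[(ii)] $\V$ has a weighting in $\Rp$.
\item[(iii)] $\V^\circ$ contains an algebra with universe $\R$ all of whose operations are convex combinations.
\end{itemize}
\end{theorem}

We need two lemmas. The first adapts the classical argument that extreme states are multiplicative (cf.~\cite{Ka51}).

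\begin{lemma}\label{lem:extreme}
If an idempotent variety $\V$ has a weighting in $\Rp$, then it contains an algebra on $\R$ whose operations are convex combinations.
\end{lemma}

\begin{proof}
The weightings in $\Rp$ form a nonempty closed convex subset $S$ of a power of $[0,1]$. By the Krein--Milman theorem, $S$ has an extreme point $w$.

Fix an $n$-ary term $f$, and consider $f(g_1(\mathbf y^1),\dots,g_n(\mathbf y^n))$, where the lists of variables $\mathbf y^1,\dots,\mathbf y^n$ are pairwise disjoint. For each $l\ne i$, identify all variables of $\mathbf y^l$ with each other. This turns $g_l$ into a variable, and by (W2) it does not change the weights of the variables in $\mathbf y^i$. So the tuple of those weights depends only on $i$ and $g_i$. Call it $w^i(g_i)$.

The map $w^i$ inherits (W2) from $w$. Identifying the variables of $\mathbf y^i$ as well shows that the entries of $w^i(g)$ add up to $w_i(f)$. Hence $w^i=0$ if $w_i(f)=0$, and $w^i/w_i(f)\in S$ otherwise. Finally, if $g_1,\dots,g_n$ have the same arity, then identifying the $n$ lists with one another gives
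\begin{equation}\label{eq:split}
w(f(g_1,\dots,g_n))=w^1(g_1)+\dots+w^n(g_n).
\end{equation}

Since $f(g,\dots,g)\approx g$, it follows that $w=w^1+\dots+w^n$. As $w$ is extreme, $w^i=w_i(f)\,w$ for all $i$. Thus \eqref{eq:split} reads
$$w(f(g_1,\dots,g_n))=\sum_i w_i(f)\,w(g_i).$$
Interpret each operation symbol $f$ on $\R$ as $\sum_i w_i(f)x_i$. By induction, each term $t$ is then interpreted as $\sum_i w_i(t)x_i$. By (W2), all identities of $\V$ hold.
\end{proof}

\begin{lemma}\label{lem:affine}
If an idempotent variety $\V$ has no weighting in $\Rp$, then every abelian algebra $A\in\V$ has a Maltsev term operation.
\end{lemma}

\begin{proof}
Since $\V$ has no weighting in $\N$, it is not interpretable in sets, and so it has a Taylor term. Let $G\supseteq A$ be as in Theorem~\ref{thm:KS}(ii). After a translation we may assume that $0\in A$. By idempotence, every term operation $t$ of $A$ then has the form $r_1x_1+\dots+r_nx_n$.

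For $a\in A$ we have $r_ia=t(0,\dots,a,\dots,0)\in A$. We may therefore replace $G$ by the subgroup generated by $A$, and then the $r_i$ are determined by $t$. We call them the \emph{coefficients} of $t$. They satisfy the equations (W1) and (W2) in the endomorphism ring of $G$.

\smallskip
\emph{Step 1: $-1$ is a sum of coefficients.}
Regard (W1) and (W2) as integral linear equations in the unknowns $w_i(t)$. They have no nonnegative real solution, and (W1) confines such solutions to $[0,1]$. By compactness, some finite subsystem has no nonnegative real solution. By Farkas' lemma, some integral combination of its equations reads
$$\sum n_{t,i}\,w_i(t)=-n,\qquad\text{with all } n_{t,i}\ge0 \text{ and } n\ge1.$$
The coefficients satisfy this equation too. As $1$ is the coefficient of the term $x$, adding $n-1$ copies of $1$ gives coefficients $\rho_1,\dots,\rho_m$, of various terms, with $\rho_1+\dots+\rho_m=-1$.

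\smallskip
\emph{Step 2: admissible tuples.}
Call $(s_1,\dots,s_k)$ \emph{admissible} if
$$s_1x_1+\dots+s_kx_k+(1-s_1-\dots-s_k)z$$
is a term operation of $A$. The tuple of coefficients of any term is admissible. Identification of variables and composition give the following two rules.
\begin{itemize}
\item[(a)] If we choose disjoint, possibly empty, sets of positions in an admissible tuple, then the sums over these sets form an admissible tuple.
\item[(b)] If $(s_1,\dots,s_k)$ and $\mathbf t_1,\dots,\mathbf t_k$ are admissible, then so is the concatenation of $s_1\mathbf t_1,\dots,s_k\mathbf t_k$.
\end{itemize}
Let $I$ be the set of those $r$ for which $(r,-r)$ is admissible, that is, for which $q_r(x,y,z)=rx-ry+z$ is a term operation. We must show that $1\in I$. The set $I$ is closed under addition, because $q_{r+s}(x,y,z)=q_r(x,y,q_s(x,y,z))$. It also has the following property.
\begin{itemize}
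\item[(c)] If $(r,s)$ is admissible and $r+s\in I$, then $r\in I$.
\end{itemize}
Indeed, $q_{r+s}\bigl(z,y,\,rx+sy+(1-r-s)z\bigr)=rx-ry+z$.

\smallskip
\emph{Step 3: $1\in I$.}
Let $a_1,\dots,a_d$ be the coefficients of a Taylor term $t$. For its $i$-th identity $t(\mathbf u)\approx t(\mathbf v)$, put
$$P_i=\{l: u_l=x,\ v_l=y\},\qquad Q_i=\{l: u_l=y,\ v_l=x\}.$$
These sets are disjoint, and $i\in P_i$. Comparing the coefficients of $x$ on the two sides and cancelling, we get
$$c_i:=\sum_{l\in P_i}a_l=\sum_{l\in Q_i}a_l.$$
By (a), both $(c_i,c_i)$ and $(a_i,c_i-a_i)$ are admissible.

Fix $k\ge1$ with $2^k>m$. For indices $i_1,\dots,i_k$, let $c=c_{i_1}\cdots c_{i_k}$ and $a=a_{i_1}\cdots a_{i_k}$. Repeated use of (b) shows that $2^k$ copies of $c$ form an admissible tuple. By (a) and (b), the tuple $(c,c\rho_1,\dots,c\rho_m)$ is admissible, and hence so is $(c,-c)$. Thus $c\in I$.

Next apply (b) repeatedly to the pairs $(a_{i_j},c_{i_j}-a_{i_j})$. This gives an admissible tuple with sum $c$, one of whose entries is $a$. So $(a,c-a)$ is admissible, and $a\in I$ by (c). Summing over all $i_1,\dots,i_k$, we obtain $1=(a_1+\dots+a_d)^k\in I$.
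\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Theorem~\ref{thm:KS}(i) we may assume that $\V$ is idempotent. Lemma~\ref{lem:extreme} shows that (ii) implies (iii).

An algebra as in (iii) is abelian, so a weak difference term would be a Maltsev operation on it. No convex combination is a Maltsev operation. Hence (iii) implies (i).

Suppose that (ii) fails. Let $F$ be the free algebra of $\V$ on $x,y$, and let $\gamma=[1,1]$ in $F$. The algebra $F/\gamma$ is abelian. By Lemma~\ref{lem:affine} there is a term $q$ with $q(x,y,y)\mathrel\gamma x$ and $q(x,x,y)\mathrel\gamma y$.

Let $\theta$ be a congruence of some $C\in\V$, let $a\mathrel\theta b$, and let $h\colon F\to C$ be the homomorphism with $h(x)=a$ and $h(y)=b$. By idempotence, the image of $h$ lies in one $\theta$-class. Therefore the congruence $h^{-1}([\theta,\theta])$ satisfies \eqref{eq:tc} for all tuples from $F$, and so it contains $\gamma$. It follows that $q(a,b,b)\mathrel{[\theta,\theta]}a$ and $q(a,a,b)\mathrel{[\theta,\theta]}b$. Thus (i) fails.
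\end{proof}

Theorem~\ref{thm:convex} is the equivalence of (i) and (iii) for idempotent $\V$. Granting Theorem~\ref{thm:join}, the main theorem also follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that neither $\V_1$ nor $\V_2$ has a weak difference term. By Theorem~\ref{thm:char}, both have weightings in $\Rp$. By Theorem~\ref{thm:join}, so does $\V_1\vee\V_2$. By Theorem~\ref{thm:char} again, $\V_1\vee\V_2$ has no weak difference term.
\end{proof}

We also obtain a test in the spirit of \cite{DKS12,Fr13}, which is not limited to linear identities.

\begin{corollary}
Given a finite set $\Sigma$ of identities defining an idempotent variety, it is decidable whether that variety has a weak difference term. If $\Sigma$ is linear, this can be decided in polynomial time.
\end{corollary}

\begin{proof}
Replace each operation symbol by a convex combination with unknown coefficients. Then $\Sigma$ becomes a finite system of polynomial equations in nonnegative real unknowns. By Theorem~\ref{thm:convex}, this system is solvable if and only if there is no weak difference term. Its solvability is decidable by Tarski's theorem on the real field. If $\Sigma$ is linear, the system is a linear program.
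\end{proof}

\section{Other Maltsev conditions}\label{sec:other}

We now apply Theorem~\ref{thm:join} to other semirings. The first two cases are known, and are included to show the scope of the theorem.

\begin{corollary}[\cite{BGMZ1,BGMZ2}]
The filters of Taylor varieties and of Hobby--McKenzie varieties are prime.
\end{corollary}

\begin{proof}
A weighting in $\N$ selects one place of each idempotent term, and the Taylor identities rule out every place. So by the theorem of Taylor quoted in Section~\ref{sec:notation}, a variety has a weighting in $\N$ if and only if it has no Taylor term.

A Hobby--McKenzie variety has idempotent terms satisfying linear identities that cannot be realized in semilattices. For every other variety $\V$, the reduct $\V^\circ$ is interpretable in semilattices \cite{HM88,KK13}. So a variety has a weighting in $\Bool$ if and only if it is not Hobby--McKenzie. Now apply Theorem~\ref{thm:join}.
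\end{proof}

Let $\Aff(K)$ be the clone of all operations $k_1x_1+\dots+k_nx_n$ on $K$ with $k_1+\dots+k_n=1$.

\begin{corollary}\label{cor:finite}
Let $K$ be a finite zero-sum-free semiring. If $\V_1\vee\V_2$ satisfies an idempotent linear Maltsev condition that fails in $\Aff(K)$, then $\V_1$ or $\V_2$ satisfies some condition of this kind.
\end{corollary}

\begin{proof}
A weighting carries idempotent terms that satisfy linear identities to operations in $\Aff(K)$ that satisfy the same identities. Hence the join has no weighting in $K$, and by Theorem~\ref{thm:join} some $\V_i$ has none. As $K$ is finite, some finite set of the equations (W1) and (W2) for $\V_i$ has no solution in $K$. The corresponding identities form the required condition.
\end{proof}

\begin{example}
For a prime $p$, let $K_p$ be the ring $\Z/p\Z$ with a new zero adjoined. This semiring is zero-sum-free. The clone $\Aff(K_p)$ has a cyclic operation of prime arity $q$ if and only if $q\ne p$. So the semirings $K_p$ give infinitely many different instances of Corollary~\ref{cor:finite}.
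\end{example}

The next example shows that the conclusion of Theorem~\ref{thm:join} fails whenever $K$ is a ring.

\begin{example}\label{ex:ring}
Let $\V_1$ have a constant $0$ and a binary operation, with
$$x\cdot x\approx x,\qquad x\cdot0\approx0\cdot x\approx0.$$
A term containing $0$ is constant, and hence not idempotent. In the algebra on $\{a,b,0\}$ with $x\cdot y=x$ for $x,y\neq0$, all other terms act on $\{a,b\}$ as projections. So $\V_1$ has a weighting in every semiring. The variety $\V_2$ generated by $(\Z;\,x-y+z)$ has a weighting in every ring.

In $\V_1\vee\V_2$ we can define abelian group operations with neutral element $0$. Then
$$m(x,y,z)=x+\bigl((y-x)\cdot(z-x)\bigr)$$
is a majority term. All three weights of a majority term must be $0$, so the join has no weighting in any semiring.
\end{example}

\section{Weightings in a join of varieties}\label{sec:join}

This section proves Theorem~\ref{thm:join}. We construct algebras in $\V_1$ and $\V_2$ that share a universe and a suitable additional structure. This way of studying joins is used in \cite{Op18}, and in \cite{BGMZ1,BGMZ2} the shared structure is a disjoint union of powers of a fixed relational structure. Ours will be a disjoint union of commutative monoids.

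A map between commutative monoids is \emph{additive} if it preserves $+$ and $0$. The tensor product of commutative monoids is defined by the usual universal property for biadditive maps. It is associative and commutative up to isomorphism, and it commutes with direct sums and direct limits.

\begin{defn}
An \emph{additive partition} of an algebra is a congruence, together with a commutative monoid structure on each of its classes, such that every basic operation is additive as a map from a product $C_1\times\dots\times C_n$ of classes to the class containing its image.
\end{defn}

The last property holds for projections and is preserved by composition. So it holds for all term operations.

\begin{lemma}\label{lem:readoff}
Let $C$ be a class of an additive partition of an algebra in $\V$. Let $e\in C$, and let $\psi\colon C\to K$ be additive with $\psi(e)=1$. Then $\V$ has a weighting in $K$.
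\end{lemma}

\begin{proof}
An idempotent term $t$ maps $C^n$ additively into $C$. Put
$$w_i(t)=\psi\bigl(t(0,\dots,0,e,0,\dots,0)\bigr),$$
with $e$ in place $i$. If a tuple has $e$ in the places of a set $P$ and $0$ elsewhere, then $\psi$ maps the value of $t$ on it to $\sum_{i\in P}w_i(t)$. Both (W1) and (W2) follow.
\end{proof}

We obtain additive partitions from the commutative monoid version of Beck's modules \cite{Be67}.

\begin{defn}
Let $B\in\V$. A \emph{semimodule over $B$} consists of commutative monoids $Y_b$ for $b\in B$, and additive maps
$$\partial_it(\bb)\colon Y_{b_i}\to Y_{t(\bb)}$$
for all $n$-ary terms $t$, all $\bb\in B^n$ and all $i\le n$, subject to three rules.
\begin{itemize}
\item[(M1)] Terms that are equal in $\V$ give the same maps.
\item[(M2)] If $t$ is the $k$-th projection, then $\partial_kt(\bb)$ is the identity, and $\partial_it(\bb)=0$ for $i\neq k$.
\item[(M3)] If $h=t(s_1,\dots,s_m)$ and $\mathbf c=(s_1(\bb),\dots,s_m(\bb))$, then
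$$\partial_ih(\bb)=\sum_{k=1}^m\partial_kt(\mathbf c)\circ\partial_is_k(\bb).$$
\end{itemize}
\end{defn}

Given a semimodule, define operations on the disjoint union of the $Y_b$ by
$$t(a_1,\dots,a_n)=\sum_i\partial_it(\bb)(a_i)\in Y_{t(\bb)},\qquad a_i\in Y_{b_i},$$
for basic $t$. By (M2) and (M3) the same formula holds for all terms. By (M1) the resulting algebra lies in $\V$, and the $Y_b$ form an additive partition of it.

Three constructions preserve (M1)--(M3). We may pull a semimodule back along a homomorphism $B'\to B$. We may tensor each $Y_b$ with a fixed commutative monoid $M$, and each $\partial_it(\bb)$ with the identity of $M$. We may also form direct sums of semimodules over the same $B$.

Now we define our derivative. Write $F(X)$ for the free algebra of $\V$ on $X$. Elements of $F(u,x,z)$ and $F(u,v,x,z)$ are written as $p(u)$ and $r(u,v)$ when $x$ and $z$ are left unchanged. Zero-sum-free commutative monoids form a quasivariety, so they can be defined by presentations within that class.

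\begin{defn}
For $c\in F(x,z)$, let $Y_c$ be the zero-sum-free commutative monoid with a generator $[p]$ for each $p\in F(u,x,z)$ such that $p(x)=c$, and with the relations
\begin{align}
[c]&=0,\label{eq:const}\\
[r(u,u)]&=[r(u,x)]+[r(x,u)]\label{eq:leibniz}
\end{align}
for all $r\in F(u,v,x,z)$ such that $r(x,x)=c$. The \emph{weight derivative} of $\V$ is the family of these monoids, with the maps
$$\partial_it(\bb)[p]=[t(b_1,\dots,b_{i-1},p,b_{i+1},\dots,b_n)].$$
\end{defn}

\begin{lemma}\label{lem:derivative}
\leavevmode
\begin{itemize}
\item[(i)] The weight derivative is a semimodule over $F(x,z)$.
\item[(ii)] $Y_c=0$ for every $c\in F(z)$.
\item[(iii)] If $\V$ has a weighting in a zero-sum-free semiring $K$, then there is an additive map $\varphi\colon Y_x\to K$ with $\varphi([u])=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The formula for $\partial_it(\bb)$ sends the relation \eqref{eq:const} for $b_i$ to the one for $t(\bb)$. It sends the relation \eqref{eq:leibniz} for $r$ to the one for $t(b_1,\dots,r,\dots,b_n)$. So it defines an additive map. Rule (M1) is clear, and (M2) follows from \eqref{eq:const}.

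For (M3), note that \eqref{eq:leibniz} and induction on $m$ give
\begin{equation}\label{eq:many}
[r(u,\dots,u)]=\sum_{k=1}^m[r(x,\dots,x,u,x,\dots,x)]
\end{equation}
for $r\in F(u_1,\dots,u_m,x,z)$, where the $k$-th summand has $u$ in place $k$. Let $[p]$ be a generator of $Y_{b_i}$. Put $p_k=s_k(b_1,\dots,p,\dots,b_n)$, with $p$ in place $i$, and apply \eqref{eq:many} to $r=t(p_1(u_1),\dots,p_m(u_m))$. The left side is $\partial_ih(\bb)[p]$. The $k$-th summand is
$$[t(c_1,\dots,p_k,\dots,c_m)]=\partial_kt(\mathbf c)\bigl(\partial_is_k(\bb)[p]\bigr),$$
as required.

(ii) Let $[p]$ be a generator of $Y_c$. With all variables displayed, $\V$ satisfies $p(x,x,z)\approx c(z)$, and therefore also $p(u,u,z)\approx c(z)$. Applying \eqref{eq:leibniz} to $r=p(u,v,z)$ gives
$$0=[c]=[p(u,x,z)]+[p(x,u,z)].$$
Since $Y_c$ is zero-sum-free, $[p]=0$.

(iii) Let $w$ be the weighting. If $[p]$ is a generator of $Y_x$, then $p(x,x,z)\approx x$. So $p(u,x,x)$ is an idempotent term in $u$ and $x$. Let $\varphi([p])$ be the weight of $u$ in this term. Then $\varphi([u])=1$ and $\varphi([x])=0$.

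Let $r$ be as in \eqref{eq:leibniz}, with $c=x$. Then $r(u,v,x,x)$ is an idempotent term in $u,v,x$, say with weights $k_1,k_2,k_3$. By (W2), $\varphi$ sends the three generators in \eqref{eq:leibniz} to $k_1+k_2$, $k_1$ and $k_2$. So all relations are respected. As $K$ is zero-sum-free, $\varphi$ extends to an additive map on $Y_x$.
\end{proof}

Part (ii) is once more the step from weak independence to independence. It will let us prescribe the classes of an additive partition one at a time.

For the rest of the section, $K$ is zero-sum-free and $\V_1,\V_2$ have weightings in $K$. For $i=1,2$, let $D_i$ be the monoid $Y_x$ of the weight derivative of $\V_i$, let $e_i=[u]\in D_i$, and let $\varphi_i\colon D_i\to K$ be given by Lemma~\ref{lem:derivative}(iii). Fix an infinite cardinal $\kappa$ that is at least the size of both signatures. All the monoids $Y_c$ then have at most $\kappa$ elements.

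Call a commutative monoid $M$ \emph{stable} if $|M|\le\kappa$ and
$$D_1\otimes M\cong M\cong D_2\otimes M.$$
A finite direct sum of stable monoids is stable. If $M$ is stable and $|N|\le\kappa$, then $N\otimes M$ is stable. We obtain a useful stable monoid as an infinite tensor product, a device familiar from operator algebras.

\begin{lemma}\label{lem:stable}
There are a stable monoid $T$, an element $e\in T$, and an additive map $\psi\colon T\to K$ with $\psi(e)=1$.
\end{lemma}

\begin{proof}
Let $T_i$ be the direct limit of
$$D_i\to D_i\otimes D_i\to D_i\otimes D_i\otimes D_i\to\cdots,$$
where each arrow is $a\mapsto a\otimes e_i$. Tensoring this system on the left with $D_i$ only removes its first term. Hence $D_i\otimes T_i\cong T_i$, and $T=T_1\otimes T_2$ is stable.

The additive maps $a_1\otimes\dots\otimes a_n\mapsto\varphi_i(a_1)\cdots\varphi_i(a_n)$ are compatible with the arrows, because $\varphi_i(e_i)=1$. They define an additive map $\psi_i\colon T_i\to K$. Put $\psi(a\otimes a')=\psi_1(a)\psi_2(a')$, and let $e$ be the image of $e_1\otimes e_2$ in $T$.
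\end{proof}

Let $\lambda=2^\kappa$, and let $\mathcal M$ contain one monoid from each isomorphism type of stable monoids. Then $1\le|\mathcal M|\le\lambda$.

\begin{lemma}\label{lem:uniform}
For $i=1,2$, the variety $\V_i$ contains an algebra with an additive partition in which every class is stable, and every $M\in\mathcal M$ is isomorphic to exactly $\lambda$ classes.
\end{lemma}

\begin{proof}
Let $J=\mathcal M\times\lambda$, and write $M_j$ for the first component of $j\in J$. Let $B$ be the free algebra of $\V_i$ on $J$. Since $\V_i$ is nontrivial, the generators are distinct and $|B|=\lambda$.

For $j\in J$, let $\pi_j\colon B\to F(x,z)$ be the homomorphism that sends $j$ to $x$ and every other generator to $z$. Pull the weight derivative of $\V_i$ back along $\pi_j$, tensor it with $M_j$, and take the direct sum over all $j$. This gives a semimodule over $B$ whose monoids are
$$A_b=\bigoplus_{j\in J}Y_{\pi_j(b)}\otimes M_j .$$
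So $\V_i$ contains an algebra with an additive partition into the $\lambda$ classes $A_b$.

Each $b\in B$ is generated by a finite set $J_0\subseteq J$. For $j\notin J_0$ we have $\pi_j(b)\in F(z)$, and the $j$-th summand vanishes by Lemma~\ref{lem:derivative}(ii). Thus $A_b$ is a finite direct sum of stable monoids, and is stable.

If $b$ is a generator $j$, then we may take $J_0=\{j\}$, and
$$A_j\cong D_i\otimes M_j\cong M_j.$$
Hence each $M\in\mathcal M$ is isomorphic to at least $\lambda$ classes, and there are only $\lambda$ classes in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Take the algebras in $\V_1$ and $\V_2$ given by Lemma~\ref{lem:uniform}. They have the same number of classes of each isomorphism type. So there is a bijection between their universes that maps each class isomorphically onto a class. Use it to transfer the operations of the second algebra to the universe of the first.

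The result is an algebra in $\V_1\vee\V_2$, and the common partition is additive for the operations of both signatures. One of its classes is isomorphic to the monoid $T$ of Lemma~\ref{lem:stable}. By Lemma~\ref{lem:readoff}, $\V_1\vee\V_2$ has a weighting in $K$.
\end{proof}

\section*{Concluding remarks}

The Taylor, weak difference term and Hobby--McKenzie filters are prime for one and the same reason. They consist of the varieties with no weighting in $\N$, $\Rp$ and $\Bool$ respectively, and these semirings are zero-sum-free.

Example~\ref{ex:ring} shows why that hypothesis matters. An absorbing constant can force one class of an additive partition to be trivial, while a Maltsev term forces all classes to have the same size. Lemma~\ref{lem:derivative}(ii) removes constraints of the second kind. The method relies on the commutativity of the tensor product, and we do not know how far it extends to Maltsev conditions that are not described by weights.

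\end{document}
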